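# A short proof of the Bartoszyński–Judah theorem on Borel images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszyński and Judah characterized the sets of reals over which every Borel family of null (meager) sets has null (meager) union. We give a short, self-contained proof. For measure, we apply null-additivity to the graph of one family of null sets and use Fubini's theorem. For category, we cover the given family by translates of one meager set. The combinatorial characterizations of additive sets are not needed. The hard direction of Shelah's characterization of null-additive sets follows as a by-product.

## 1. Introduction

Give $2^\omega$ coordinatewise addition modulo 2 and the coin-tossing measure $\mu$. Let $\mathcal J$ be the ideal $\mathcal N$ of null sets or the ideal $\mathcal M$ of meager sets. "Almost all $n$" means all but finitely many.

- A *$\mathcal J$-set* is a Borel set $H\subseteq 2^\omega\times2^\omega$ all of whose vertical sections $H_x$ lie in $\mathcal J$. Write $H[X]=\bigcup_{x\in X}H_x$.
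- A set $X\subseteq2^\omega$ is an *$SR^{\mathcal J}$ set* if $H[X]\in\mathcal J$ for every $\mathcal J$-set $H$.
- A set $Y\subseteq2^\omega$ is *$\mathcal J$-additive* if $Y+E\in\mathcal J$ for every $E\in\mathcal J$.
- A set $F\subseteq\omega^\omega$ is *bounded* if there is $b\in\omega^\omega$ such that each $f\in F$ satisfies $f(n)\le b(n)$ for almost all $n$.

The main result of [4], stated there as Theorems 2.3 and 3.7, is the following.

**Theorem (Bartoszyński–Judah).** *Let $\mathcal J\in\{\mathcal N,\mathcal M\}$. A set $X\subseteq2^\omega$ is an $SR^{\mathcal J}$ set if and only if both of the following hold:*

**(A)** *every Borel image of $X$ in $2^\omega$ is $\mathcal J$-additive;*

**(B)** *every Borel image of $X$ in $\omega^\omega$ is bounded.*

Our Borel maps are defined on all of $2^\omega$. By Kuratowski's extension theorem, Borel maps defined only on $X$ give the same images.

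### Previous proofs

The theorem is the version for sets of reals of Pawlikowski's formula $\operatorname{add}(\mathcal J)=\min\{\mathfrak b,\operatorname{non}(\mathcal J^\star)\}$, where $\mathcal J^\star$ is the ideal of $\mathcal J$-additive sets [10]. The simplest earlier proof I know is the one in [4].

For measure, that proof combines three results: Shelah's characterization of null-additive sets [13], a theorem of Recław [12], and a lemma of Miller [9]. The last two are quoted, and the first is reproved in streamlined form (see also [5, Theorem 2.7.18]). Shelah's characterization remains the standard tool. Cardona and Mejía [6, §8] use it to simplify Pawlikowski's argument, and the recent papers [7, 8, 14] quote it.

For category, the proof uses an inclusion criterion for canonical meager sets and a combinatorial characterization of meager-additive sets [4, Theorems 2.1 and 2.2].

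### What is new

The contribution is a simpler proof of the full theorem.

1. **Measure.** The main new step is Lemma 3, which consists of two applications of Fubini's theorem. The proofs in [4, 13] build trees along a rapidly growing partition. The constraint on each block depends on the earlier blocks, and branches are counted using conditional independence. Lemma 3 removes this whole construction. Only an elementary lemma on independent events remains, and that lemma also replaces Miller's.

2. **Category.** Condition (B) puts all the sections inside translates of one meager set (Lemma 4). Condition (A) then applies by definition. Neither the inclusion criterion nor the characterization of meager-additive sets is needed.

The other ideas are classical, and all are proved below. Lemma 1 is the usual Borel coding, based on an argument of Fremlin [4, Lemma 1.7]; see also [3, §3] and [11, 12]. Lemma 2 is Bartoszyński's independence argument [1, 3], with translates allowed as in [13]. Lemma 4 is a Borel version of the idea behind Pawlikowski's small transitive bases for category [10]. A different use of Fubini's theorem, for strongly meager sets, appears in [4, Theorem 6.1].

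We assume only the Baire category theorem, regularity of $\mu$, the easy Borel–Cantelli lemma, and Fubini's theorem. The last includes the fact that $x\mapsto\mu(E_x)$ is Borel for Borel $E$.

**Necessity of (A)** is immediate for both ideals. If $t:2^\omega\to2^\omega$ and $E\in\mathcal J$ are Borel, then $H_x=E+t(x)$ defines a $\mathcal J$-set with $H[X]=E+t[X]$. It remains to prove that (B) is necessary and that (A) and (B) together suffice.

## 2. Borel codes

For each $n$, list the clopen subsets of $2^\omega$ of measure at most $2^{-n}$ as $C_{n,j}$, $j\in\omega$. A finite binary word $w$ *occurs in $z$ at $n$* if $z(n+i)=w(i)$ for all $i<|w|$.

**Lemma 1.**

(a) *For every $\mathcal N$-set $H$ there is a Borel map $x\mapsto f_x\in\omega^\omega$ with $H_x\subseteq\limsup_n C_{n,f_x(n)}$ for all $x$.*

(b) *For every $\mathcal M$-set $H$ there are nonempty words $w_x(n)$, Borel in $x$, such that if $w_x(n)$ occurs in $z$ at $n$ for infinitely many $n$, then $z\notin H_x$.*

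*Proof.* A *rectangle* is a set $B\times D$ with $B$ Borel and $D$ clopen. Call countable unions of rectangles *vertically open*. These sets are closed under countable unions and finite intersections.

(a) Consider the Borel sets $E$ such that, for every $\varepsilon>0$, some vertically open $U\supseteq E$ satisfies $\mu(U_x\setminus E_x)\le\varepsilon$ for all $x$. This class contains the clopen sets and is closed under countable unions.

It is also closed under countable intersections. Given $E=\bigcap_nE^n$, choose $U^n\supseteq E^n$ with error $\varepsilon2^{-n-2}$, and put $V^n=U^0\cap\dots\cap U^n$. Then $\lim_n\mu(V^n_x\setminus E_x)\le\varepsilon/2$, so the Borel sets $Z_n=\{x:\mu(V^n_x\setminus E_x)\le\varepsilon\}$ cover $2^\omega$. The set $U=\bigcup_n\bigl(V^n\cap(Z_n\times2^\omega)\bigr)$ works, since $U_x=V^n_x$ for the least $n$ with $x\in Z_n$. Hence the class contains all Borel sets.

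For each $m$, cover $H$ by a vertically open set whose sections have measure at most $2^{-m-1}$, and split that set into countably many disjoint rectangles. List the rectangles for all $m$ in one sequence $(R^i)$. Then
$$\sum_i\mu(R^i_x)\le1,\qquad H_x\subseteq\limsup_iR^i_x .$$
Let $i_n(x)$ be the least $i\ge n$ with $\sum_{k\ge i}\mu(R^k_x)\le2^{-n}$. Let $f_x(n)$ be the least $j$ with
$$C_{n,j}=\bigcup\{R^i_x:i_n(x)\le i<i_{n+1}(x)\}.$$

(b) Consider the sets $E$ that agree with some vertically open $U$ on some intersection $\bigcap_nW^n$, where each $W^n$ is vertically open with dense sections. This class contains the rectangles and is closed under countable unions. It is closed under complements: replace $U$ by the vertically open set
$$U'=\bigcup_{s\in2^{<\omega}}\{x:[s]\cap U_x=\emptyset\}\times[s],$$
and add $U\cup U'$ to the list of the $W^n$. So the class contains all Borel sets.

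For $E=H$, each $U_x$ is open and meager, hence empty. Thus $H$ misses $\bigcap_nW^n$, and we may assume that the $W^n$ decrease. Let $w_x(n)$ be the first nonempty word $w$, in a fixed enumeration, such that $[s^\frown w]\subseteq W^n_x$ for all $s\in2^n$. Such a word exists: by density, extend it successively for each $s$. By compactness of $[s^\frown w]$, the choice is Borel in $x$. If $w_x(n)$ occurs in $z$ at $n$ infinitely often, then $z\in\bigcap_nW^n_x$, so $z\notin H_x$. ∎

## 3. Measure

Fix pairwise disjoint sets $L_{n,j}\subseteq\omega$ with $|L_{n,j}|=n$, for $n,j\in\omega$. Put
$$A_{n,j}=\{z\in2^\omega:z\text{ vanishes on }L_{n,j}\},\qquad N_f=\limsup_nA_{n,f(n)}\quad(f\in\omega^\omega).$$
Since $\mu(A_{n,j})=2^{-n}$, each $N_f$ is null. The relation $z\in N_f$ is Borel.

A *slalom* is a sequence of sets $S(n)\subseteq\omega$ with $\sum_n2^{-n}|S(n)|\le1$. It *captures* $f$ if $f(n)\in S(n)$ for almost all $n$.

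**Lemma 2.** *For every null set $E$, one slalom captures every $f$ such that $E$ contains a translate of $N_f$.*

*Proof.* Take a compact set $Q$ of positive measure disjoint from $E$. After removing all cylinders that meet $Q$ in a null set, we may assume that each nonempty $Q_s=Q\cap[s]$ has positive measure. For such $s$, put
$$S_s(n)=\{j:Q_s\text{ misses some translate of }A_{n,j}\}.$$
Choose one such translate for each pair $(n,j)$ with $j\in S_s(n)$. These translates depend on disjoint sets of coordinates, so they are independent. Therefore
$$0<\mu(Q_s)\le\prod_n\prod_{j\in S_s(n)}(1-2^{-n})\le\exp\Bigl(-\sum_n2^{-n}|S_s(n)|\Bigr).$$
So each of these countably many series converges. By emptying finitely many terms of each $S_s$, arrange that their sums total at most 1. Then $S(n)=\bigcup_sS_s(n)$ is a slalom.

Suppose $N_f+v\subseteq E$. The closed sets $Q\setminus\bigcup_{n\ge m}(A_{n,f(n)}+v)$, $m\in\omega$, cover $Q$. By the Baire category theorem, one of them contains a nonempty $Q_s$. Hence $f(n)\in S_s(n)$ for almost all $n$. ∎

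For $b\in\omega^\omega$, let $K_n=\{0,\dots,2^{b(n)}-1\}$ with bitwise addition modulo 2, and let $K=\prod_nK_n\subseteq\omega^\omega$ with the uniform product measure. Listing binary digits identifies $K\times2^\omega$ with $2^\omega$, preserving addition, topology and measure.

**Lemma 3.** *If $Y\subseteq K\times2^\omega$ is null-additive, then one slalom captures every element of the projection of $Y$ to $K$.*

*Proof.* By Fubini's theorem, the graph
$$G=\{(g,z)\in K\times2^\omega:z\in N_g\}$$
is null. Hence $G+Y$ is null. By Fubini's theorem again, there is $g\in K$ for which the section
$$(G+Y)_g=\bigcup_{(f,v)\in Y}(N_{g+f}+v)$$
is null. By Lemma 2, one slalom $S$ captures $g+f$ for all $(f,v)\in Y$. Then the slalom $n\mapsto g(n)+(S(n)\cap K_n)$ captures all these $f$. ∎

### Proof of the theorem for $\mathcal N$

*Necessity of (B).* Let $X$ be an $SR^{\mathcal N}$ set and let $x\mapsto f_x$ be Borel. Then $\bigcup_{x\in X}N_{f_x}$ is null. By Lemma 2, one slalom $S$ captures every $f_x$ with $x\in X$. So $n\mapsto\max(S(n)\cup\{0\})$ bounds these functions.

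*Sufficiency.* Assume (A) and (B). Let $H$ be an $\mathcal N$-set, and take $f_x$ from Lemma 1(a). By (B), choose $b$ bounding $\{f_x:x\in X\}$, and form $K$ from $b$. Put $f'_x(n)=f_x(n)\bmod 2^{b(n)}$. For $x\in X$, this changes only finitely many values of $f_x$.

By (A), the Borel image $\{(f'_x,0):x\in X\}\subseteq K\times2^\omega$ is null-additive. By Lemma 3, one slalom $S$ captures $f'_x$, and hence $f_x$, for every $x\in X$. Thus
$$H[X]\subseteq\limsup_n\bigcup_{j\in S(n)}C_{n,j},$$
which is null by the Borel–Cantelli lemma. ∎

## 4. Category

For a partition $\Pi$ of $\omega$ into intervals $I_k=[n_k,n_{k+1})$, where $0=n_0<n_1<\cdots$, put
$$M_\Pi=\{z:z\text{ vanishes identically on only finitely many }I_k\}.$$
Its complement is a dense $G_\delta$ set, so $M_\Pi$ is meager.

**Lemma 4.** *If $X$ satisfies (B) and $H$ is an $\mathcal M$-set, then there are a partition $\Pi$ and a Borel map $t:2^\omega\to2^\omega$ with $H_x\subseteq M_\Pi+t(x)$ for all $x\in X$.*

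*Proof.* Take $w_x(n)$ from Lemma 1(b). By (B), choose $b\ge1$ bounding the functions $n\mapsto|w_x(n)|$ for $x\in X$. Put $n_0=0$ and $n_{k+1}=n_k+b(n_k)$. On $I_k$, let $t(x)$ spell the word $w_x(n_k)$, truncated or padded with zeros to fit.

For $x\in X$, only finitely many words are truncated. So any $z$ that agrees with $t(x)$ on infinitely many $I_k$ lies outside $H_x$. This is the required inclusion. ∎

### Proof of the theorem for $\mathcal M$

*Sufficiency.* By (B) and Lemma 4, $H[X]\subseteq M_\Pi+t[X]$. This set is meager by (A).

*Necessity of (B).* Let $X$ be an $SR^{\mathcal M}$ set and let $x\mapsto f_x$ be Borel. Replacing $f_x(n)$ by $n+\max_{i\le n}f_x(i)$, we may assume that each $f_x$ is strictly increasing. The closed nowhere dense sets
$$H_x=\{z:z\text{ vanishes on }\operatorname{ran}f_x\}$$
form an $\mathcal M$-set, so $H[X]$ lies in a Borel meager set $E$. Lemma 4, applied to a singleton and to $2^\omega\times E$, gives $\Pi$ and $y$ with $E\subseteq M_\Pi+y$.

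Fix $x\in X$, and obtain $z$ from $y$ by setting the coordinates in $\operatorname{ran}f_x$ to zero. Then $z\in H_x\subseteq M_\Pi+y$, so $z$ differs from $y$ somewhere in almost every $I_k$. Thus, for some $c$, the range of $f_x$ meets every $I_k$ with $k\ge c$. It follows that
$$f_x(k)<n_{k+c+1}\le n_{2k}\qquad(k>c).$$
So $k\mapsto n_{2k}$ bounds $\{f_x:x\in X\}$. ∎

This completes the proof of the theorem.

## 5. A by-product

Lemma 3 also gives the hard direction of Shelah's characterization, on which the earlier proof rested.

**Corollary (Shelah [13]).** *Let $X\subseteq2^\omega$ be null-additive, and let $(I_m)$ be a partition of $\omega$ into consecutive nonempty finite intervals. There are sets $T_m\subseteq2^{I_m}$ with $|T_m|\le m$ such that each $x\in X$ satisfies $x{\restriction}I_m\in T_m$ for almost all $m$.*

*Proof.* Put $J_n=\bigcup\{I_m:4^n\le m<4^{n+1}\}$, and add $I_0$ to $J_0$. Apply Lemma 3 with $K_n$ coding the even coordinates in $J_n$, and with all odd coordinates forming the second factor. Then exchange even and odd and apply it again.

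A slalom has $|S(n)|\le2^n$. So the two slaloms give subsets of $2^{J_n}$ of size at most $4^n$ which, for each $x\in X$, contain $x{\restriction}J_n$ for almost all $n$. For $4^n\le m<4^{n+1}$, let $T_m$ consist of the restrictions of their elements to $I_m$. Put $T_0=\emptyset$. ∎

## Appendix: $R^{\mathcal M}$ sets

The paper [4] also quotes, without proof, a companion result of Bartoszyński, Judah, Pawlikowski and Recław (Theorem 4.3 there). It is not used above. For completeness we derive it from Lemma 1(b), using the guessing idea of [2].

**Proposition.** *For $X\subseteq2^\omega$ the following are equivalent.*

1. *$H[X]\ne2^\omega$ for every $\mathcal M$-set $H$.*
2. *For every Borel $x\mapsto f_x\in\omega^\omega$, some $g$ agrees infinitely often with each $f_x$, $x\in X$.*
3. *For every Borel $x\mapsto(Y_x,f_x)\in[\omega]^\omega\times\omega^\omega$, some $g$ agrees with each $f_x$, $x\in X$, at infinitely many points of $Y_x$.*
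4. *Every Borel image of $X$ has Rothberger's property: from any sequence of open covers, one can choose one member of each so as to form a cover.*

*Proof.* Identify $\omega^\omega$ with a co-countable subspace of $2^\omega$.

(1)⇒(3)⇒(2). The $g$ that work for $x$ in (3) form a dense $G_\delta$ set, and the complements of these sets form an $\mathcal M$-set. The second implication is trivial.

(2)⇒(4). Given open covers of $t[X]$, pass to countable subcovers $\{U_{n,j}:j\in\omega\}$. Let $f_x(n)$ be the least $j$ with $t(x)\in U_{n,j}$, or $0$ if there is none. With $g$ from (2), the sets $U_{n,g(n)}$ cover $t[X]$.

(4)⇒(2). Split $\omega$ into infinitely many infinite sets. Along each of them, apply (4) to the covers $\mathcal U_n=\{\{f:f(n)=j\}:j\in\omega\}$ of $\{f_x:x\in X\}$. The choices define $g$.

(2)⇒(1). By Lemma 1(b) and (2), there are nonempty words $u_n$ such that $Y_x=\{n:u_n=w_x(n)\}$ is infinite for all $x\in X$. Put $I_n=[n,n+|u_n|)$. Call a finite set $a\subseteq\omega$ *sparse* if no $I_m$ meets two of the intervals $I_n$, $n\in a$. Each $I_n$ meets only finitely many $I_m$, so every infinite set has arbitrarily large sparse subsets.

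Apply (2) to the sequence whose $k$-th term is the first sparse $(k+1)$-element subset of $Y_x$, with a default value if there is none. We get sparse sets $a_k$ of size $k+1$ such that, for each $x\in X$, $a_k\subseteq Y_x$ infinitely often. Recursively choose $n_k\in a_k$ so that the intervals $I_{n_k}$ are disjoint. This is possible because each earlier choice excludes at most one element of $a_k$. Any $z$ in which $u_{n_k}$ occurs at $n_k$ for every $k$ lies outside $H[X]$. ∎
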